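# A short proof of Zhang's law of the iterated logarithm under sub-linear expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of L.-X. Zhang's law of the iterated logarithm (LIL) for negatively dependent variables under a sub-linear expectation, including its converse and his exponential inequalities. The main tool is a maximal inequality that follows from $1+z\le e^z$. With it, the direct half of the LIL needs one truncation, one exponential estimate and one geometric subsequence. We also prove Zhang's exponential lower bounds and compact LIL without a central limit theorem.

## 1. Setting and statements

Let $\mathcal H$ be a linear space of real measurable functions on $(\Omega,\mathcal F)$, closed under composition with locally Lipschitz functions on $\mathbb R^n$ whose local Lipschitz constants grow polynomially. A *sub-linear expectation* $\mathbb E:\mathcal H\to[-\infty,\infty]$ is monotone, constant preserving, positively homogeneous, and subadditive whenever the sum is defined. Put $\mathcal E\xi=-\mathbb E[-\xi]$ and

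$$\mathbb V(A)=\inf\{\mathbb E\xi:1_A\le\xi\in\mathcal H\},\qquad \mathcal V(A)=1-\mathbb V(A^c),$$

$$\mathbb V^*(A)=\inf\Big\{\sum_i\mathbb V(A_i):A\subset\bigcup_iA_i\Big\},\qquad C_{\mathbb V}[\xi]=\int_0^\infty\mathbb V(\xi>s)\,ds\quad(\xi\ge0).$$

An event is *null* if its $\mathbb V^*$-capacity is zero. A capacity is *continuous* if it is continuous along monotone sequences of events. The expectation is *countably subadditive* if $\xi\le\sum_i\xi_i$ implies $\mathbb E\xi\le\sum_i\mathbb E\xi_i$ for nonnegative $\xi,\xi_i\in\mathcal H$.

In the following definitions all test functions are bounded and Lipschitz, so each condition is implied by its counterpart in [1]. A sequence $(X_k)$ in $\mathcal H$ is:

- *identically distributed* if $\mathbb E\varphi(X_k)=\mathbb E\varphi(X_1)$;
- *independent* if $\mathbb E\varphi(X_1,\dots,X_k)=\mathbb E\big[\mathbb E\varphi(\mathbf x,X_k)|_{\mathbf x=(X_1,\dots,X_{k-1})}\big]$;
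- *negatively dependent* (ND) if
$$\mathbb E[\varphi_1(X_1,\dots,X_{k-1})\varphi_2(X_k)]\le\mathbb E\varphi_1(X_1,\dots,X_{k-1})\cdot\mathbb E\varphi_2(X_k)$$
whenever $\varphi_1\ge0$, $\mathbb E\varphi_2(X_k)\ge0$, and $\varphi_1,\varphi_2$ are both coordinatewise nondecreasing or both nonincreasing.

Write $S_n=X_1+\dots+X_n$, $\log x=\ln(x\vee e)$ and $a_n=\sqrt{2n\log\log n}$. For identically distributed sequences write $X=X_1$, $\overline\sigma^2=\mathbb EX^2$ and $\underline\sigma^2=\mathcal EX^2$. The tail condition is

$$C_{\mathbb V}\big[X^2/\log\log|X|\big]<\infty.\tag{C}$$

The main theorem is the LIL of [1, §3.3].

**Theorem 1.** Let $(X_k)$ be identically distributed.

**(a)** If $(X_k)$ is ND, $\mathbb EX=\mathbb E[-X]=0$, $\overline\sigma<\infty$ and (C) holds, then $\mathbb V^*(\limsup|S_n|/a_n>\overline\sigma)=0$.

Conversely, suppose that $(X_k)$ is independent and $\mathbb V^*(\limsup|S_n|/a_n=\infty)<1$.

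**(b)** If $\mathbb V^*$ is continuous and $\mathbb E$ is countably subadditive, then (C) holds and $\mathbb EX=\mathbb E[-X]=0$.

**(c)** If $\mathbb V$ is continuous, then (C) holds. If also $\mathbb E(|X|-c)^+\to0$ as $c\to\infty$, then $\mathbb EX=\mathbb E[-X]=0$.

In (a), [1] assumes $\mathbb E(X^2-c)^+\to0$, which is stronger than $\overline\sigma<\infty$.

The next theorem contains the main exponential inequalities of [1].

**Theorem 2.** Let $X_1,\dots,X_n$ be ND with $\mathbb EX_k\le0$ and $\sum_k\mathbb EX_k^2\le B$, where $0<B<\infty$. Let $(R,\kappa)$ be either $(S_n,1)$ or $(\max_{k\le n}S_k,\,e)$. For $x,y>0$, $p\ge2$ and $0<\delta\le1$, with $C_p$ depending only on $p$:

**(a)** $\displaystyle\mathbb V(R\ge x)\le\mathbb V(\max_kX_k>y)+\kappa\exp\Big\{-\frac{x^2}{2(xy+B)}\Big(1+\frac23\ln\Big(1+\frac{xy}B\Big)\Big)\Big\}$;

**(b)** $\displaystyle\mathbb V(R\ge x)\le\kappa\exp\Big\{-\frac{x^2}{2(1+\delta)B}\Big\}+C_p\,\delta^{1-p}\sum_k\mathbb E\Big[\Big(\frac{X_k^+}x\wedge1\Big)^p\Big]$;

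**(c)** $\displaystyle C_{\mathbb V}[(R^+)^p]\le p^pC_{\mathbb V}[(\max_kX_k^+)^p]+C_pB^{p/2}\le p^p\sum_kC_{\mathbb V}[(X_k^+)^p]+C_pB^{p/2}$.

Theorem 3.1 of [1] is the case $R=S_n$, $B=\sum\mathbb EX_k^2$, with the larger term $C_p\delta^{-2p}x^{-p}\sum\mathbb E|X_k|^p$ in (b). If $\sum\mathbb EX_k^2=0$, let $B\downarrow0$. If this sum is infinite, there is nothing to prove.

## 2. Earlier proofs and what is new

Chen and Hu [2] considered bounded independent variables. Zhang's proof of Theorem 1(a) in [1] truncates at two levels and uses two systems of blocks. It needs two exponential inequalities and a maximal Rosenthal inequality from another paper [3]. His proof of Theorem 2(b) itself uses two truncations and two Chernoff bounds, and that argument is retained in [4, 5].

For *independent* variables more is known.

- Zhang [5] obtained maximal exponential inequalities, with the factor $\delta^{-p}$, by a smoothed stopping argument. He also found necessary and sufficient conditions for the LIL in terms of truncated moments, and replaced the restrictive continuity assumptions by a weaker regularity condition.
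- Guo, Li and Li [6] used the martingale LIL under the stronger condition $C_{\mathbb V}[X^2]<\infty$.
- Zhang [7] and Zhang and Song [8] obtained finer results on cluster sets, using martingale limit theorems or Skorokhod embedding.

These arguments use independence and do not give the ND statement. I know of no proof of that statement simpler than the one in [1]. The later refinements for independent variables are not reproved here.

**The contribution of this paper is the proofs.**

1. Lemma 3 is a Ville-type maximal inequality under negative dependence. It makes Rosenthal's inequality and the subgeometric blocks unnecessary.
2. One choice of the Chernoff parameter proves Theorem 2(b) with a single truncation. Theorem 1(a) follows with no further truncation and no recentring.
3. Both conclusions of the converse come from inserting a product into one inequality, (6). No lower-capacity tail inequality or law of large numbers is needed.
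4. A one-step Taylor estimate gives the exponential lower bounds (§7). The proof in [1], and the proof for $\mathcal V$ in [5], use the sub-linear central limit theorem. In [1] that theorem rests on regularity theory for a nonlinear heat equation.

There are three by-products that I have not found in the literature for ND variables: the maximal forms of Theorem 2(a) and (b), the factor $\delta^{1-p}$, and Theorem 1(a) under $\overline\sigma<\infty$. The last is the sufficiency half of a conjecture in [1], whose independent case is covered by [5].

**Credit for ideas.** The potential in Lemma 3 is of Azéma–Yor type [9], used in the spirit of the pathwise Doob inequalities of [10]. The point here is that its weight is monotone in the summands. For classical negatively associated variables, Shao [11] obtained maximal inequalities by comparison with independent ones. Splitting a Laplace transform into a quadratic part and a $p$-th moment part goes back to Fuk and Nagaev [12]; see also [13]. Deducing an LIL from a sharp Fuk–Nagaev inequality is the method of Einmahl and Li [14]. Section 6 is Bennett's standard computation, as in [1]. Exponential test functions like the one in §7 are familiar from the Hamilton–Jacobi approach to large deviations [15].

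No result from these papers is used in the proofs.

## 3. Elementary facts

**(F1)** If $f\le1_A\le g$ with $f,g\in\mathcal H$, then $\mathbb Ef\le\mathbb V(A)\le\mathbb Eg$ and $\mathcal Ef\le\mathcal V(A)$. The capacity $\mathbb V$ is finitely subadditive, and $\mathbb V^*\le\mathbb V$ is countably subadditive. If $\sum\mathbb V(A_n)<\infty$, then $\{A_n\text{ i.o.}\}$ is null. These statements are immediate from the definitions.

**(F2)** If $\xi\in\mathcal H$ and $0\le\xi\le\sum_i1_{A_i}$, then $\mathbb E\xi\le\sum_i\mathbb V(A_i)$, provided the sum has finitely many terms or $\mathbb E$ is countably subadditive. To see this, replace each indicator by a nearly optimal majorant in $\mathcal H$. Applying it to $\xi/\varepsilon\le\sum_{i\ge0}1_{\{\xi>i\varepsilon\}}$ and letting $\varepsilon\downarrow0$ gives $\mathbb E\xi\le C_{\mathbb V}[\xi]$ for bounded $\xi\ge0$.

**(F3)** For an independent sequence, both $\mathbb E$ and $\mathcal E$ of a bounded Lipschitz function are computed by integrating out the variables one at a time, starting with the last. By positive homogeneity, both are therefore multiplicative on nonnegative bounded Lipschitz functions of successive disjoint blocks. If the sequence is also identically distributed (i.i.d.), shifting a block does not change these expectations.

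**(F4)** Put $h(x)=x^2/\log\log x$ and $W=h(|X|)$. The function $h$ is strictly increasing on $[0,\infty)$, the ratio $h(x)/x^2$ is nonincreasing, and $h(Ka_n)/n\to2K^2$. By the integral test, for each fixed $K>0$,

$$\text{(C)}\iff\sum_n\mathbb V(|X|>Ka_n)<\infty.$$

We also use the cutoff $\psi(x)=(|x|-1)^+\wedge1$, which satisfies $1_{\{|x|>2\}}\le\psi(x)\le1_{\{|x|>1\}}$.

## 4. The maximal inequality and Theorem 2(b)

**Lemma 3.** Let $X_1,\dots,X_n$ be ND. Let $Y_k=f_k(X_k)$, where each $f_k$ is nondecreasing, Lipschitz and bounded above. Suppose $\mathbb Ee^{Y_k}\le e^{\lambda_k}$ with $\lambda_k\ge0$. Put $T_k=Y_1+\dots+Y_k$ and $\Lambda=\sum_k\lambda_k$. Then for every real $u$,

$$\mathbb V(T_n\ge u)\le e^{\Lambda-u},\qquad\mathbb V\Big(\max_{k\le n}T_k\ge u\Big)\le e^{1+\Lambda-u}.$$

*Proof.* Replacing $Y_k$ by $Y_k-\lambda_k$ and $u$ by $u-\Lambda$, we may assume that all $\lambda_k=0$. Negative dependence gives $\mathbb Ee^{T_n}\le1$, which proves the first bound.

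For the second we may assume $r:=u-1\ge0$. Set $T_0=0$ and

$$M_k=\max(r,T_0,\dots,T_k),\qquad G_k=e^{T_k-M_k}.$$

Both are bounded Lipschitz functions of $X_1,\dots,X_k$. Pointwise,

$$M_k+G_k\le M_{k-1}+G_{k-1}e^{Y_k}.\tag{1}$$

Indeed, this is an equality if $T_k\le M_{k-1}$. Otherwise it says $1+z\le e^z$ for $z=T_k-M_{k-1}$.

The weight $G_k$ is coordinatewise nondecreasing, because

$$T_k-M_k=\min(T_k-r,\;T_k-T_0,\;\dots,\;T_k-T_k)$$

is a minimum of nondecreasing functions of $X_1,\dots,X_k$. Negative dependence, with a second factor of expectation zero, therefore gives

$$\mathbb E[G_{k-1}(e^{Y_k}-1)]\le\mathbb E[G_{k-1}(e^{Y_k}-\mathbb Ee^{Y_k})]\le0.$$

For $k=1$ this holds because $G_0$ is constant. By (1) and subadditivity, $\mathbb E[M_k+G_k]$ is nonincreasing in $k$. Hence $\mathbb EM_n\le M_0+G_0=r+e^{-r}$. Since $1_{\{\max_kT_k\ge u\}}\le M_n-r$, the capacity is at most $e^{-r}=e^{1-u}$. ∎

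**Proof of Theorem 2(b).** By scaling, take $x=1$. Put

$$\beta=\sum_k\mathbb E[(X_k^+\wedge1)^p],\qquad\eta=\delta/4,\qquad c_p=\sup_{t>0}t^{p-1}e^{-t/8},$$

$$q=\exp\Big\{-\frac1{2(1+\delta)B}\Big\}+c_p\eta^{1-p}\beta.$$

It suffices to show $\mathbb V(R\ge1)\le\kappa q+4^p\beta$. We may assume $q<1$. Define $t>0$ by

$$e^{-(1-\eta)t/2}=q,$$

and let $Y_k=t\,(X_k\wedge\frac14)$.

Taylor's formula gives $e^z\le1+z+\frac12z^2e^{z^+}$. Distinguishing $z\le\eta$ from $z>\eta$, we obtain

$$e^z\le1+z+\tfrac12e^\eta z^2+\tfrac12\eta^{2-p}(z^+)^pe^z.$$

Since $\mathbb EY_k\le0$ and $Y_k\le t/4$, Lemma 3 applies with

$$\Lambda\le\frac t2\Big(e^\eta tB+\eta^{2-p}t^{p-1}e^{t/4}\beta\Big).\tag{2}$$

Each summand of $q$ controls one term of (2). As $q$ is at least its first summand, $(1-\eta)(1+\delta)tB\le1$. Thus

$$e^\eta tB\le\frac1{(1-\eta)^2(1+\delta)}\le\frac1{(1-\delta/2)(1+\delta)}\le1.\tag{3}$$

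As $q$ is at least its second summand, $c_p\eta^{1-p}\beta\le q\le e^{-3t/8}$. Thus

$$\eta^{2-p}t^{p-1}e^{t/4}\beta\le\eta\cdot c_p\eta^{1-p}\beta\,e^{3t/8}\le\eta.\tag{4}$$

By (2)–(4), $\Lambda\le(1+\eta)t/2$, that is, $e^{\Lambda-t}\le q$. The event $\{\max_kX_k>\frac14\}$ has capacity at most $4^p\beta$, and outside it $T_k=tS_k$ for all $k$. Lemma 3 with $u=t$ finishes the proof. ∎

The mean and variance assumptions were used only to bound $\mathbb Ee^{Y_k}$, the expectation of a bounded Lipschitz function of $X_k$. For identically distributed variables it is therefore enough that $\mathbb EX\le0$ and $n\mathbb EX^2\le B$.

## 5. Proof of Theorem 1

### Part (a)

Fix $s>\overline\sigma$ and $\theta\in(1,2]$. Let $n_j=\lfloor\theta^j\rfloor$ and $x_j=\theta s\,a_{n_j}$. Theorem 2(b) with $p=4$, $\delta=\theta-1$ and $B=s^2n_j$ gives

$$\mathbb V\Big(\max_{n\le n_j}S_n\ge x_j\Big)\le e\,(\log n_j)^{-\theta}+C_\theta\beta_j,\qquad\beta_j=\theta^j\,\mathbb E\Big[\Big(\frac{|X|}{x_j}\wedge1\Big)^4\Big].\tag{5}$$

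The first term is $O(j^{-\theta})$, hence summable.

By (F4) there is $c>0$ with $h(x_j)\ge u_j:=c\theta^j$ for all $j$. The monotonicity properties of $h$ then give $\big((|X|/x_j)\wedge1\big)^2\le(W/u_j)\wedge1$. By (F2),

$$\beta_j\le\theta^j\int_0^1\mathbb V(W>u_j\sqrt v)\,dv=\frac2c\int_0^{u_j}\frac w{u_j}\,\mathbb V(W>w)\,dw.$$

Since $\sum_{j:\,u_j\ge w}w/u_j\le\theta/(\theta-1)$, condition (C) gives $\sum_j\beta_j<\infty$.

So the capacities in (5) are summable. Considering $n_{j-1}<n\le n_j$, we find that outside a null event

$$\limsup_n\frac{S_n}{a_n}\le\lim_j\frac{x_j}{a_{n_{j-1}}}=\theta^{3/2}s.$$

Let $\theta\downarrow1$ and $s\downarrow\overline\sigma$ along sequences. Then apply the result to $(-X_k)$, which is also ND. ∎

### Parts (b) and (c)

In both cases $\mathbb V^*$ is continuous, and

$$\mathbb Ef\le\mathbb V^*(D)\quad\text{whenever }f\in\mathcal H,\ f\le1_D.\tag{$*$}$$

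In (b), this follows by applying (F2) to $f^+$ and any countable cover of $D$. In (c), continuity makes $\mathbb V$ countably subadditive, so $\mathbb V^*=\mathbb V$ and (F1) applies.

As $K\to\infty$, the events $\{\sup_n|S_n|/a_n>K\}$ decrease to $\{\limsup|S_n|/a_n=\infty\}$. Hence for some $K>0$ the event $A=\{|S_n|\le Ka_n\text{ for all }n\}$ has $\gamma:=1-\mathbb V^*(A^c)>0$. Applying $(*)$ to $1-g$ and $A^c$ gives

$$\mathcal Eg\ge\gamma\quad\text{whenever }g\in\mathcal H,\ g\ge1_A.\tag{6}$$

Put $c_n=2Ka_n$. On $A$ we have $|X_k|\le c_k$ for all $k$. We now make two choices of $g$.

*The tail condition.* Take $g=\prod_{k\le n}(1-\psi(X_k/c_k))$. By (6) and (F3),

$$\gamma\le\prod_{k\le n}\big(1-\mathbb E\psi(X/c_k)\big)\le\exp\Big\{-\sum_{k\le n}\mathbb V(|X|>2c_k)\Big\}.$$

The series therefore converges, and (F4) gives (C).

*The means.* We have $\mathbb E(|X|-m)^+\to0$ as $m\to\infty$. In (c) this is assumed. In (b) it follows from (F2), (C) and $h(i)\ge i$, since for integers $m\ge1$

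$$\mathbb E(|X|-m)^+\le\sum_{i\ge m}\mathbb V(|X|>i)\le\sum_{i\ge m}\mathbb V(W>i).$$

Let $\tau_n(x)=(-c_n)\vee(x\wedge c_n)$ and take $g=e^{1/2}\prod_{k\le n}e^{-\tau_n(X_k)/c_n}$. On $A$ this equals $e^{1/2-S_n/c_n}\ge1$. Use (6), (F3), the bound $e^{-z}\le1-z+z^2$ for $|z|\le1$, and $\mathcal E[\xi+\zeta]\le\mathcal E\xi+\mathbb E\zeta$. They give

$$\gamma\le e^{1/2}\big(\mathcal Ee^{-\tau_n(X)/c_n}\big)^n\le\exp\Big\{\frac12-\frac n{c_n}\mathbb E\tau_n(X)+\frac n{c_n^2}\mathbb E[\tau_n(X)^2]\Big\}.$$

Since $\tau_n(X)^2\le m^2+2c_n(|X|-m)^+$, it follows that

$$\mathbb E\tau_n(X)\le\frac{c_n}n\Big(\frac12-\ln\gamma\Big)+\frac{m^2}{c_n}+2\,\mathbb E(|X|-m)^+.$$

The left side differs from $\mathbb EX$ by at most $\mathbb E(|X|-c_n)^+$. Letting $n\to\infty$ and then $m\to\infty$ gives $\mathbb EX\le0$. By symmetry $\mathbb E[-X]\le0$. Both are finite and their sum is nonnegative, so both vanish. ∎

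This completes the proof of the main theorem. The next two sections prove the companion results of [1].

## 6. Proof of Theorem 2(a) and (c)

Put $\ell=\ln(1+xy/B)$, $w=xy/(xy+B)$, $t=\ell/y$ and $Y_k=t(X_k\wedge y)$. As $(e^z-1-z)/z^2$ is increasing, Lemma 3 applies with $\Lambda\le(e^\ell-1-\ell)B/y^2$. Taking $u=tx$ gives

$$\mathbb V(R\ge x)\le\mathbb V(\max_kX_k>y)+\kappa\exp\Big\{-\frac xy\Big(\frac\ell w-1\Big)\Big\}.\tag{7}$$

Since $\ell=\sum_{j\ge1}w^j/j$ and $j+2\le3j$,

$$\frac\ell w-1=\frac w2+\sum_{j\ge1}\frac{w^{j+1}}{j+2}\ge\frac w2\Big(1+\frac23\ell\Big).$$

This proves (a).

For (c), take $y=x/p$ in (7). As $w\le1$, the last term is at most $\kappa e^p(1+x^2/(pB))^{-p}$. Multiply by $px^{p-1}$ and integrate over $x>0$ to get the first inequality. The second follows from subadditivity of $\mathbb V$. ∎

## 7. Lower bounds without a central limit theorem

In this section $(X_k)$ is i.i.d., $\mathbb EX=\mathbb E[-X]=0$, and $\mathbb E(X^2-c)^+\to0$ as $c\to\infty$. Let $(\mathbb F,\sigma)$ denote either $(\mathbb E,\overline\sigma)$ or $(\mathcal E,\underline\sigma)$. In both cases $\mathbb F[\xi+\zeta]\ge\mathbb F\xi-\mathbb E[-\zeta]$ when the terms are finite.

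**Theorem 4.** Let $0<y_n\to\infty$ with $y_n/\sqrt n\to0$. Let $\alpha\in\mathbb R$ and $\varepsilon>0$. There are Lipschitz functions $0\le\varphi_n\le1_{[-\varepsilon,\varepsilon]}$ such that

$$\mathbb F\,\varphi_n\Big(\frac{S_n}{y_n\sqrt n}-\alpha\sigma\Big)\ge\exp\Big\{-\big(\alpha^2+o(1)\big)\frac{y_n^2}2\Big\}.$$

By (F1), the same lower bound holds for the capacity $\mathbb V$, respectively $\mathcal V$, of the event $\{|S_n/(y_n\sqrt n)-\alpha\sigma|\le\varepsilon\}$. For $|\alpha|<1$ these are the two lower bounds of [1, §3.1].

*Proof.* Let $L=\alpha^2+1$. Fix a smooth $H:\mathbb R\to[0,L]$ with $H(0)=0$ and $H=L$ outside $(-\varepsilon,\varepsilon)$. Write $y=y_n$, $r=y/\sqrt n$ and $b=\alpha\sigma$, and set

$$U=e^{-y^2H},\qquad\varphi_n=U-e^{-Ly^2},\qquad\Delta_k=\frac{X_k}{y\sqrt n}-\frac bn.$$

For $w\in\mathbb R$ put $\lambda=-H'(w)$ and $D=y^2\big(H(w)-H(w+\Delta_1)\big)$, so that $U(w+\Delta_1)=U(w)e^D$. Below, $n$ is large and the constants do not depend on $n$ or $w$. Since $H'$ and $H''$ are bounded, $|\lambda|\le C$ and

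$$|D-\lambda rX+\lambda br^2|\le Cy^2\Delta_1^2\le C'(1+X^2)/n.\tag{8}$$

For each fixed $c>0$ we also have

$$e^D-1-D\ge\lambda^2r^2\big(\tfrac12X^2-(X^2-c)^+\big)-C_cr^3.\tag{9}$$

Indeed, where $X^2\le2c$, (8) gives $D=\lambda rX+O_c(r^2)$, and (9) follows from Taylor's formula. Where $X^2>2c$, the right side is nonpositive and the left side is nonnegative.

Combine (8) and (9), using $\mathbb E[\pm X]=0$, $\mathbb FX^2=\sigma^2$ and $1/n=r^2/y^2$. This gives

$$\mathbb Fe^D\ge1+r^2\Big(\tfrac12\lambda^2\sigma^2-\lambda\alpha\sigma-C\,\mathbb E(X^2-c)^+-Cy^{-2}-C_cr\Big).$$

Now $\frac12\lambda^2\sigma^2-\lambda\alpha\sigma\ge-\alpha^2/2$ for every $\lambda$, and $c$ is arbitrarily large. Hence, uniformly in $w$ and $k$,

$$\mathbb F\,U(w+\Delta_k)\ge\rho_nU(w),\qquad\rho_n=1-r^2\big(\alpha^2/2+o(1)\big).$$

By (F3) we can iterate this $n$ times. Since $U(0)=1$,

$$\mathbb F\,U(\Delta_1+\dots+\Delta_n)\ge\rho_n^n=e^{-y^2(\alpha^2/2+o(1))}.$$

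As $L>\alpha^2/2$, subtracting $e^{-Ly^2}$ changes only the $o(1)$. ∎

The following contains all three assertions of the compact LIL in [1, §3.3].

**Corollary 5.** Assume also (C), and let $\Gamma$ be the cluster set of $(S_n/a_n)$. Outside a null event,

$$[-\underline\sigma,\underline\sigma]\subset\Gamma=\Big[\liminf\frac{S_n}{a_n},\ \limsup\frac{S_n}{a_n}\Big]\subset[-\overline\sigma,\overline\sigma].$$

If $\mathbb V$ is continuous, or if $\mathbb V^*$ is continuous and $\mathbb E$ is countably subadditive, then $\mathbb V^*(\Gamma=[-\overline\sigma,\overline\sigma])=1$.

*Proof.* Independent sequences are ND, so the last inclusion is Theorem 1(a). For every $\varepsilon>0$,

$$\mathbb V(|X_n|>2\varepsilon a_n)\le\mathbb E\psi\big(X/(\varepsilon a_n)\big)\le\mathbb V(|X|>\varepsilon a_n),$$

which is summable by (F4). So outside a null event $N$, the sequence $S_n/a_n$ is bounded and its increments tend to zero. Its cluster set is then the stated interval.

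Let $m_k=k^k$, $d_k=m_k-m_{k-1}$ and $Z_k=(S_{m_k}-S_{m_{k-1}})/a_{d_k}$ for $k\ge2$. Outside $N$ we have $Z_k-S_{m_k}/a_{m_k}\to0$, so every cluster point of $(Z_k)$ lies in $\Gamma$.

For $|\alpha|<1$ and $\varepsilon>0$, apply Theorem 4 with $y_n=\sqrt{2\log\log n}$, and put $\xi_k=\varphi_{d_k}(Z_k-\alpha\sigma)$. By (F3), $\mathbb F\xi_k\ge k^{-\alpha^2-o(1)}$. Thus

$$0\le\xi_k\le1_{\{|Z_k-\alpha\sigma|\le\varepsilon\}},\qquad\prod_{k\ge l}(1-\mathbb F\xi_k)=0\quad\text{for every }l\ge2.\tag{10}$$

First take $\mathbb F=\mathcal E$. By (F1) and (F3),

$$\mathbb V\big(|Z_k-\alpha\underline\sigma|>\varepsilon\text{ for all }k\ge l\big)\le\mathbb E\prod_{k=l}^m(1-\xi_k)=\prod_{k=l}^m(1-\mathcal E\xi_k)\to0\quad(m\to\infty).$$

Take the union over $l$ and over rational $\alpha$ and $\varepsilon$. Since $\Gamma$ is closed, the first inclusion follows.

Now take $\mathbb F=\mathbb E$ and assume either continuity hypothesis, so that $(*)$ holds. Let $\xi_k^{(i)}$ correspond to $\alpha_i=(-1)^i(1-1/i)$ and $\varepsilon_i=1/i$. Fix $\delta\in(0,1)$. By (10) and (F3), there are successive disjoint finite intervals of integers $J_1,J_2,\dots$ such that

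$$\zeta_i=1-\prod_{k\in J_i}(1-\xi_k^{(i)})\quad\text{satisfies}\quad\mathbb E\zeta_i=1-\prod_{k\in J_i}(1-\mathbb E\xi_k^{(i)})\ge1-\delta2^{-i}.$$

Let $D_i$ be the event that $|Z_k-\alpha_i\overline\sigma|\le1/i$ for some $k\in J_i$. Then $0\le\zeta_i\le1_{D_i}$, so $(*)$ and (F3) give

$$\mathbb V^*\Big(\bigcap_{i\le m}D_i\Big)\ge\prod_{i\le m}\mathbb E\zeta_i\ge1-\delta.$$

By continuity, $\mathbb V^*(\bigcap_iD_i)\ge1-\delta$. On $\bigcap_iD_i$, apart from a null event, the interval $\Gamma\subset[-\overline\sigma,\overline\sigma]$ contains both $\pm\overline\sigma$. Let $\delta\downarrow0$. ∎

## References

1. L.-X. Zhang, Exponential inequalities under the sub-linear expectations with applications to laws of the iterated logarithm, *Sci. China Math.* 59 (2016). arXiv:1409.0285.
2. Z. Chen and F. Hu, A law of the iterated logarithm under sublinear expectations, *J. Financial Engineering* 1 (2014). arXiv:1103.2965.
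3. L.-X. Zhang, Rosenthal's inequalities for independent and negatively dependent random variables under sub-linear expectations with applications, *Sci. China Math.* 59 (2016). arXiv:1408.5291.
4. L.-X. Zhang, Strong limit theorems for extended independent and extended negatively dependent random variables under non-linear expectations. arXiv:1608.00710.
5. L.-X. Zhang, On the laws of the iterated logarithm under sub-linear expectations without the assumption on the continuity of capacities. arXiv:2109.13083.
6. X. Guo, S. Li and X. Li, On the laws of the iterated logarithm with mean-uncertainty under sublinear expectations, *Probab. Uncertain. Quant. Risk* 7 (2022).
7. L.-X. Zhang, A note on the cluster set of the law of the iterated logarithm under sub-linear expectations. arXiv:2202.12580.
8. L.-X. Zhang and Y. Song, Limit laws of the iterated logarithm under sub-linear expectations. arXiv:2608.30848.
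9. J. Azéma and M. Yor, Une solution simple au problème de Skorokhod, *Séminaire de Probabilités XIII* (1979).
10. B. Acciaio, M. Beiglböck, F. Penkner, W. Schachermayer and J. Temme, A trajectorial interpretation of Doob's martingale inequalities, *Ann. Appl. Probab.* 23 (2013), 1494–1505.
11. Q.-M. Shao, A comparison theorem on moment inequalities between negatively associated and independent random variables, *J. Theoret. Probab.* 13 (2000).
12. D. Kh. Fuk and S. V. Nagaev, Probability inequalities for sums of independent random variables, *Theory Probab. Appl.* 16 (1971).
13. E. Rio, About the constants in the Fuk–Nagaev inequalities, *Electron. Commun. Probab.* 22 (2017).
14. U. Einmahl and D. Li, Characterization of LIL behavior in Banach space, *Trans. Amer. Math. Soc.* 360 (2008). arXiv:math/0608687.
15. J. Feng and T. G. Kurtz, *Large Deviations for Stochastic Processes*, Amer. Math. Soc., 2006.
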